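\documentclass[12pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}{Question}
\newtheorem*{againone}{Theorem 1}
\newtheorem*{againtwo}{Theorem 2}
\newtheorem*{conj}{Conjecture}
\newcommand{\E}{\mathbb{E}}
\newcommand{\far}{\operatorname{far}}

\begin{document}
\title{$L(2,1)$-labeling a Graph with Maximum Degree at Least 1000}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An {\em $L(2,1)$-labeling} of a graph $G$ assigns integers to the vertices so that adjacent vertices get labels differing by at least 2 and vertices at distance 2 get distinct labels. Let $\lambda(G)$ be the least $k$ such that the labels $0,\ldots,k$ suffice. Griggs and Yeh conjectured that $\lambda(G)\le\Delta^2$ for every graph with maximum degree $\Delta\ge2$. Havet, Reed, and Sereni proved this for $\Delta$ larger than about $10^{69}$. For smaller $\Delta$, the best general bound is $\Delta^2+\Delta-2$, due to Gon\c{c}alves. We prove the conjecture for all $\Delta\ge1000$, in the stronger form $\lambda(G)\le\Delta^2-2$. We also show that $\lambda(G)\le\Delta^2+250$ for every graph. The conjecture remains open for $3\le\Delta\le999$.
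\end{abstract}

\section{Introduction}

This paper concerns colorings of the square of a graph in which adjacent vertices must also avoid consecutive colors. All graphs are finite and simple. An \textit{$L(2,1)$-labeling} of $G$ is an integer-valued function $f$ on $V(G)$ such that $|f(u)-f(v)|\ge2$ when $u$ and $v$ are adjacent, and $f(u)\ne f(v)$ when $u$ and $v$ are at distance 2. We write $\lambda(G)$ for the least $k$ such that $G$ has such a labeling with values in $\{0,\ldots,k\}$, and $\Delta$ for the maximum degree of $G$.

Griggs and Yeh~\cite{GY} studied these labelings in 1992 as a model of channel assignment, and they posed the central problem of the area.

\begin{conj}[Griggs and Yeh \cite{GY}]
If $G$ has maximum degree $\Delta\ge2$, then $\lambda(G)\le\Delta^2$.
\end{conj}

They verified the conjecture for graphs of diameter 2, and they noted that greedy labeling gives $\lambda(G)\le\Delta^2+2\Delta$. This bound was lowered to $\Delta^2+\Delta$ by Chang and Kuo~\cite{ChK}, to $\Delta^2+\Delta-1$ by Kr\'al' and \v{S}krekovski~\cite{KS}, and to $\Delta^2+\Delta-2$ (for $\Delta\ge3$) by Gon\c{c}alves~\cite{Gon}. Havet, Reed, and Sereni~\cite{HRS} used a probabilistic argument to prove the conjecture for $\Delta\ge\Delta_0$, where $\Delta_0$ is about $10^{69}$. It follows that $\lambda(G)\le\Delta^2+c$ for all $G$, with a constant $c$ of the same order. See~\cite{survey} for a survey.

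The Moore graphs of diameter 2 attain the conjectured bound. If we drop the condition on consecutive labels, then all other connected graphs with $\Delta\ge3$ need two fewer labels, that is, $\chi(G^2)\le\Delta^2-1$. Cranston and Kim~\cite{CK} proved this for $\Delta=3$, and Cranston and Rabern~\cite{CR} proved it in general. We show that when $\Delta\ge1000$ the same number of labels suffices for an $L(2,1)$-labeling.

\begin{theorem}\label{main}
If $G$ has maximum degree $\Delta\ge1000$, then $\lambda(G)\le\Delta^2-2$.
\end{theorem}

\begin{theorem}\label{additive}
If $G$ has maximum degree $\Delta$, then $\lambda(G)\le\Delta^2+250$.
\end{theorem}

Theorem~\ref{main} improves both the range and the bound of~\cite{HRS}. Theorem~\ref{additive} improves the bound of Gon\c{c}alves for every $\Delta\ge253$. We do not prove the full conjecture, since the cases $3\le\Delta\le999$ are not covered.

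There is an obstacle to lowering the bound in Theorem~\ref{main}. A graph of diameter 2 with $\Delta^2-1$ vertices has $\lambda\ge\Delta^2-2$. Miller, Nguyen, and Pineda-Villavicencio~\cite{MNP} conjectured that no such graph exists for $\Delta\ge6$, and any smaller bound would prove their conjecture for $\Delta\ge1000$.

Section~\ref{prelims} fixes notation and describes the method. Section~\ref{general} finds a large clique in the square of any counterexample and proves Theorem~\ref{additive}. Section~\ref{large} analyzes the edges leaving this clique and proves Theorem~\ref{main}.

\section{Preliminaries}\label{prelims}

Every graph with maximum degree $\Delta$ is a subgraph of a $\Delta$-regular graph, and labelings restrict to subgraphs. So we assume that $G$ is $\Delta$-regular. Let $D=\Delta^2$. In all lemmas of Sections~\ref{prelims} and~\ref{general} we assume that $\Delta\ge250$, that the \textit{labels} are $0,\ldots,q-1$ for some $q\ge D-1$, and that $G$ has no $L(2,1)$-labeling with these labels.

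The words \textit{neighbor} and \textit{distance} always refer to $G$. Two distinct vertices are \textit{close} if their distance is at most 2, and \textit{far} otherwise. A \textit{labeling} of a set $T\subseteq V(G)$ assigns labels to $T$ and obeys both distance conditions for all pairs in $T$. We fix a minimal set $S\subseteq V(G)$ that has no labeling.

To count constraints, we give each vertex $w$ exactly $D+2\Delta$ \textit{tokens}. It has one \textit{path token} for each path of length 1 or 2 starting at $w$, and this token \textit{points to} the other end of the path. It also has two \textit{extra tokens} pointing to each neighbor. Given a partial labeling $f$, a path token pointing to $z$ \textit{shows} $f(z)$, and the two extra tokens pointing to $z$ show $f(z)-1$ and $f(z)+1$. Tokens pointing to unlabeled vertices show nothing. A label is \textit{available} at $w$ if no token of $w$ shows it. This does not depend on whether $w$ itself is labeled.

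\begin{lemma}\label{hole}
Let $w\in S$. In any labeling of $S-w$, at most $2\Delta+1$ labels are shown more than once at $w$, and at most $4\Delta+2$ tokens of $w$ show such labels.
\end{lemma}
\begin{proof}
Since $S$ has no labeling, each of the $q\ge D-1$ labels is shown by at least one of the $D+2\Delta$ tokens of $w$.
\end{proof}

Our way of saving colors comes from Cranston and Kim~\cite{CK}. They color everything outside a central configuration and then finish by \textit{saving colors} on it. A color is saved either by giving two nonadjacent vertices of $G^2$ the same color, or by giving a vertex a color that the center could not use anyway. Our central configuration is a set of almost $D$ pairwise close vertices, and we use both kinds of saving in Lemma~\ref{save}.

In~\cite{CK} the vertices outside the center are colored greedily. Here greedy labeling falls about $2\Delta$ labels short, so we locate the center by counting labelings. The form of the induction is due to Rosenfeld~\cite{Ros}. Hurley and Pirot~\cite{HP} applied it to graphs with sparse neighborhoods, and our comparison of labels used zero, one, and two times is in the spirit of the local occupancy method~\cite{DKPS}. The swapping argument in Lemma~\ref{finish} is that of Sauer and Spencer~\cite{SS}. Treating large near-cliques of $G^2$ separately from the rest of the graph is also the strategy of~\cite{HRS}.

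\section{General graphs}\label{general}

We first show that $S$ contains a large set in which nearly all pairs are close. We then refine this set to one that is a single saving away from being labeled. Let $\far(F)$ denote the number of unordered far pairs in $F$.

\begin{lemma}\label{count}
There is a set $F\subseteq S$ such that $|F|\ge D-15\Delta$, $\far(F)\le75D$, and each vertex of $F$ is far from at most $5\Delta$ vertices of $F$.
\end{lemma}
\begin{proof}
Let $\Lambda(T)$ be the number of labelings of $T$. Choose $T\subseteq S$ and $v\in S\setminus T$ with $\Lambda(T+v)<\frac\Delta2\Lambda(T)$, and with $|T|$ as small as possible. Such a choice exists, since $\Lambda(S)=0<\Lambda(S-v)$ for $v\in S$. Let $f$ be a uniformly random labeling of $T$, and let $\ell_y$ be the number of labels available at $y$ under $f$. For $y\in T$, the sum of $1/\ell_y$ over all $f$ counts the labelings of $T-y$ that extend to $T$. So the minimality of $T$ gives
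\begin{equation}\label{flex}
\E[1/\ell_y]\le\Lambda(T-y)/\Lambda(T)\le2/\Delta .
\end{equation}

Let $N$ be the set of vertices of $T$ at distance exactly 2 from $v$. Thus $|N|\le D-\Delta$. Call a label \textit{open} if it differs by at least 2 from the label of each neighbor of $v$ in $T$. Let $n_0$, $n_1$, and $n_2$ count the open labels used on $N$ zero times, once, and at least twice. We have
\[
n_0+n_1+n_2\ge D-1-3\Delta\qquad\text{and}\qquad n_1+2n_2\le D-\Delta .
\]
Hence $n_2\le n_0+2\Delta+1$ and $n_1\ge D-5\Delta-2-2n_0$. The labels counted by $n_0$ are those available at $v$, so $\E[n_0]=\Lambda(T+v)/\Lambda(T)<\Delta/2$. Therefore
\begin{equation}\label{ns}
\E[n_1]\ge D-6\Delta-2\qquad\text{and}\qquad\E[n_2]\le\tfrac52\Delta+1 .
\end{equation}

Let $\alpha=\Delta/4$. For $y\in N$, put $h_y=(1-\alpha/\ell_y)/(\ell_y-1)$ if $\ell_y>\alpha$, and $h_y=0$ otherwise. The identity
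\[
\ell(\ell-1)-(4\alpha-3)(\ell-\alpha)=(\ell-2\alpha+1)^2+\alpha-1
\]
shows that $0\le h_y\le1/(\Delta-3)$. For each label $c$ available at $v$, let $N_c$ be the set of vertices of $N$ at which $c$ is available. Define
\[
X_c=\sum_{y\in N_c}h_y\qquad\text{and}\qquad Y_c=\sum_{\{y,z\}\subseteq N_c\text{ far}}h_yh_z .
\]
In what follows, $c$ ranges over the labels available at $v$.

Given $f$, $c$, and $y\in N_c$, relabel $y$ with $c$. In the new labeling, $y$ is the only vertex of $N$ with the open label $c$, and $\ell_y$ is unchanged. Conversely, each labeling with such a distinguished vertex $y$ arises in exactly $\ell_y-1$ ways, one for each other label available at $y$. Since $(\ell_y-1)h_y\ge1-\alpha/\ell_y$, inequalities \eqref{flex} and \eqref{ns} give
\[
\E\sum_cX_c\ \ge\ \E[n_1]-\alpha\sum_{y\in N}\E[1/\ell_y]\ \ge\ \tfrac12D-\tfrac{11}2\Delta-2 .
\]
Similarly, given a far pair $y,z\in N_c$, relabel both vertices with $c$. Since $y$ and $z$ are far, this gives a labeling and changes neither $\ell_y$ nor $\ell_z$. Each labeling in which an open label is used on $N$ exactly at $y$ and $z$ arises in $(\ell_y-1)(\ell_z-1)$ ways. Since $(\ell_y-1)h_y\le1$, we get
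\[
\E\sum_cY_c\ \le\ \E[n_2]\ \le\ \tfrac52\Delta+1 .
\]
Thus $\E\sum_c(X_c-Y_c/5)\ge D/2-6\Delta-3>0$. The expected number of terms in the sum is less than $\Delta/2$. So some $f$ and $c$ satisfy $X_c-Y_c/5\ge\Delta-12-6/\Delta$.

The expression $X_c-Y_c/5$ is affine in each $h_y$. So, without decreasing it, we can replace each $h_y$ by either $0$ or $1/(\Delta-3)$. The vertices with nonzero value form a set $F\subseteq N$ with
\[
|F|-\frac{\far(F)}{5\Delta}\ \ge\ |F|-\frac{\far(F)}{5(\Delta-3)}\ \ge\ (\Delta-3)\Bigl(\Delta-12-\frac6\Delta\Bigr)\ \ge\ D-15\Delta .
\]
Now choose $F\subseteq N$ to maximize the left side. Deleting a vertex does not increase it, so each vertex of $F$ is far from at most $5\Delta$ others. Since $|F|\le D$, we also get $\far(F)\le75D$.
\end{proof}

A \textit{core} is a triple $(K,f,C)$, where $\emptyset\ne K\subseteq S$, $f$ is a labeling of $S\setminus K$, and $C$ is a set of $|K|-1$ labels, such that
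\begin{enumerate}
\item[(C1)] each vertex of $K$ is close to at least $D-30\Delta$ vertices of $K$, and
\item[(C2)] each label of $C$ is available at $50\Delta$ or more vertices of $K$.
\end{enumerate}

\begin{lemma}\label{core}
There is a core with $|K|-1\ge D-25\Delta$.
\end{lemma}
\begin{proof}
Take $F$ from Lemma~\ref{count}. Since $|F|\ge0.94D$, some $w_0\in F$ is far from at most 160 vertices of $F$. Let $f$ be a labeling of $S-w_0$. Let $W$ be the set of vertices $w\in F$ that are close to $w_0$ and whose label is shown only once at $w_0$. The labels on $W$ are distinct, and Lemma~\ref{hole} gives
\[
|W|\ge|F|-161-(4\Delta+2)\ge D-20\Delta .
\]
In particular, $|W|\ge0.92D\ge230\Delta$. For each $w\in W$, moving the label of $w$ to $w_0$ gives a labeling $f_w$ of $S-w$.

For $u,w\in W$, say that $u$ is \textit{good for} $w$ if $u$ is close to $w$ and $f(u)$ is shown only once at $w$ under $f_w$. By Lemma~\ref{hole}, the number of ordered pairs $(u,w)$ such that $u$ is not good for $w$ is at most
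\[
(2\Delta+2)|W|+2\far(F)\le(2\Delta+166)|W|\le3\Delta|W| .
\]
Let $R$ be the set of $u\in W$ that are good for fewer than $55\Delta$ vertices. Then $|R|(|W|-55\Delta)\le3\Delta|W|$, so $|R|\le5\Delta$.

Let $K=(W\setminus R)+w_0$ and $C=f(W\setminus R)$, and restrict $f$ to $S\setminus K$. Now $|C|=|K|-1\ge D-25\Delta$. Since $K\subseteq F$, each vertex of $K$ is far from at most $5\Delta$ others, which gives (C1). If $u,w\in W\setminus R$ and $u$ is good for $w$, then $f(u)$ is available at $w$ once $K$ is unlabeled, because $f_w$ and $f$ agree on $S\setminus K$. This gives (C2).
\end{proof}

From now on, we fix a core $(K,f,C)$ with $|K|$ maximum. Let $n=|K|$, let $x=D-(n-1)$, and let $Z$ be the set of labels not in $C$. Thus
\begin{equation}\label{xz}
x\le25\Delta\qquad\text{and}\qquad|Z|=x+q-D .
\end{equation}

By (C1), at most $32\Delta$ labels are unavailable at each vertex of $K$. We will modify $f$ by erasing a few labels and then labeling at most 7 vertices, which we call \textit{changed}. A changed vertex makes at most three labels unavailable at any vertex, and it affects a label other than its own only at its $\Delta$ neighbors. So at every stage:
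\begin{enumerate}
\item[$(*)$] At most $33\Delta$ labels are unavailable at each vertex of $K$. Each label of $C$ not used on a changed vertex is available at $42\Delta$ or more unlabeled vertices of $K$.
\end{enumerate}
The next lemma says that one saving is enough.

\begin{lemma}\label{finish}
No such modification yields a labeling of $(S\setminus K)\cup Y$, where $\emptyset\ne Y\subseteq K$, in which the changed vertices use fewer than $|Y|$ labels of $C$.
\end{lemma}
\begin{proof}
Suppose that one does. Choose a set $C'$ of $n-|Y|$ labels of $C$ that are not used on changed vertices. For a bijection $\varphi:K\setminus Y\to C'$, a \textit{fault} is either a vertex whose label is unavailable because of $(S\setminus K)\cup Y$, or an edge inside $K\setminus Y$ whose ends have consecutive labels. Choose $\varphi$ with the fewest faults. Since $S$ has no labeling, some vertex $v$ lies in a fault.

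By $(*)$, the label $\varphi(v)$ is available at $42\Delta$ or more vertices $w\in K\setminus Y$. Discard $v$ and its neighbors. Discard the at most $33\Delta$ vertices $w$ for which $\varphi(w)$ is unavailable at $v$. Discard the at most $2\Delta$ vertices whose label is consecutive to that of a neighbor of $v$ in $K\setminus Y$. Finally, discard the at most $2\Delta$ neighbors of the vertices of $K\setminus Y$ labeled $\varphi(v)\pm1$. Some vertex $w$ remains. After we swap the labels of $v$ and $w$, neither lies in a fault. So the number of faults decreases, which is a contradiction.
\end{proof}

For $z\notin K$, let $j(z)$ be the number of neighbors of $z$ in $K$, and let $s(z)$ be the number of tokens of $z$ pointing into $K$. We call $z$
\begin{itemize}
\item \textit{rigid} if $z\in S$ and $s(z)\le2\Delta+10$,
\item \textit{big} if $z\in S$ and $z$ is close to at least $D-30\Delta$ vertices of $K$, and
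\item \textit{loose} otherwise.
\end{itemize}
Let $B$ be the set of big vertices.

\begin{lemma}\label{save}
(a) Every two vertices of $K$ are close.

(b) Let $w\in K$ and $c\in Z$, and let $A$ be the set of vertices pointed to by the tokens of $w$ that show $c$. Then $A$ is not a set of at most three loose vertices. In particular, $A\ne\emptyset$.
\end{lemma}
\begin{proof}
(a) Two far vertices of $K$ have a common available label, since $64\Delta<q$. Giving this label to both contradicts Lemma~\ref{finish}.

(b) Suppose otherwise. Erase the labels on $A$, and give $w$ the label $c$. We relabel the vertices $z\in A$ one at a time, each along with at most one further vertex of $K$. When we reach $z$, at most three vertices of $K$ are labeled. So the number of labels available at $z$ is at least
\[
q-(D+2\Delta-s(z))-9\ \ge\ s(z)-2\Delta-10\ \ge\ 1 .
\]

\textit{Case 1:} $z$ is close to fewer than $40\Delta$ vertices of $K$. Choose any label $c'$ available at $z$. If $c'\notin C$, or if $c'$ is already used on a changed vertex, then give $c'$ to $z$ alone. Otherwise, by $(*)$, the label $c'$ is available at an unlabeled vertex of $K$ far from $z$. Give $c'$ to both this vertex and $z$.

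\textit{Case 2:} $z$ is close to at least $40\Delta$ vertices of $K$. Now more than $33\Delta$ labels are available at $z$. Since $z$ is not big and $n>D-25\Delta$, some unlabeled vertex of $K$ is far from $z$. By $(*)$, some label is available at both this vertex and $z$. Give it to both.

We have changed at most 7 vertices. Each label of $C$ used on them appears on a changed vertex of $K-w$. This contradicts Lemma~\ref{finish}.
\end{proof}

For $w\in K$, let $\rho(w)$, $b(w)$, and $a(w)$ be the numbers of rigid, big, and loose neighbors of $w$, and let $g(w)$ be their sum. By Lemma~\ref{save}(a), we can set aside one path token of $w$ pointing to each vertex of $K-w$. We call the other $x$ path tokens, together with the $2g(w)$ extra tokens pointing outside $K$, the \textit{spare} tokens of $w$. Only spare tokens show labels under $f$.

\begin{lemma}\label{local}
Each $w\in K$ satisfies
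\begin{enumerate}
\item[(a)] $a(w)+q-D\le2\rho(w)+2b(w)$, and
\item[(b)] $\sum_z(\Delta+1-j(z))\le x$, where the sum is over the rigid neighbors $z$ of $w$. In particular, $\rho(w)\le75\Delta/(\Delta-7)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) The labeled neighbors of $w$ have distinct labels, so tokens of $w$ that show a given label point to at most three neighbors of $w$. By Lemma~\ref{save}(b), each label of $Z$ is therefore shown by a spare token that does not point to a loose neighbor of $w$. Thus $|Z|\le x+2g(w)-3a(w)$, and (a) follows from \eqref{xz}.

(b) Exactly $\Delta+1-j(z)$ paths of length 1 or 2 begin with the edge $wz$ and end outside $K$, and their tokens are spare. If $z$ is rigid, then $3j(z)\le s(z)\le2\Delta+10$, so $\Delta+1-j(z)\ge(\Delta-7)/3$.
\end{proof}

\begin{againtwo}
If $G$ has maximum degree $\Delta$, then $\lambda(G)\le\Delta^2+250$.
\end{againtwo}
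\begin{proof}
For $\Delta<250$ this follows from the bound $\lambda(G)\le\Delta^2+\Delta$ of Chang and Kuo~\cite{ChK}. So let $G$ be a counterexample with $\Delta\ge250$, and take $q=D+251$. By Lemma~\ref{local}, each $w\in K$ has $\rho(w)\le77$ and $2\rho(w)+2b(w)\ge251$. Hence $b(w)\ge49$ for all $w\in K$, so $\Delta|B|\ge49n$. On the other hand, counting the spare path tokens that point to big vertices gives $|B|(D-30\Delta)\le25\Delta n$. So $\Delta|B|\le25\Delta n/(\Delta-30)<29n$, which is a contradiction.
\end{proof}

\section{Graphs with maximum degree at least 1000}\label{large}

In this section $G$ is a counterexample to Theorem~\ref{main}. Thus $\Delta\ge1000$ and $q=D-1$, and we keep the notation of Section~\ref{general}. Cranston and Kim~\cite[Section~7]{CK}, using a theorem of Erd\H{o}s, Fajtlowicz, and Hoffman~\cite{EFH}, showed that $\omega(G^2)\le\Delta^2-1$ for every connected graph with $\Delta\ge3$ that is not a Moore graph of diameter 2. No such Moore graph has $\Delta>57$, by Hoffman and Singleton~\cite{HS}. So Lemma~\ref{save}(a), \eqref{xz}, and Lemma~\ref{local}(a) give
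\begin{equation}\label{basic}
0.975D\le n\le D-1,\qquad |Z|=x-1\ge1,\qquad g(w)\le3\rho(w)+3b(w)+1 .
\end{equation}

Each vertex of $K$ has barely enough spare tokens to show all of $Z$, so it sees few repeated labels. We will deduce that nearly every edge leaving $K$ ends at a rigid vertex with a label in $Z$. Many of these labels must then coincide, and since all vertices of $K$ are close, this forces too many repetitions.

Call a spare token of $w$ \textit{essential} if it is the only token of $w$ showing some label of $Z$, and \textit{redundant} otherwise. Let $t_c(w)$ be the number of tokens of $w$ showing $c$. By Lemma~\ref{save}(b), we have $t_c(w)\ge1$ for all $c\in Z$. Since $w$ has $|Z|+2g(w)+1$ spare tokens,
\begin{equation}\label{red}
\sum_{c\in Z}(t_c(w)-1)\le2g(w)+1,\quad\text{and $w$ has at most $4g(w)+2$ redundant tokens.}
\end{equation}
By Lemma~\ref{save}(b), every token of $w$ pointing to a loose vertex is redundant. Nearly the same holds for big vertices.

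\begin{lemma}\label{big}
For each big vertex $z$, fewer than $50\Delta$ vertices of $K$ have an essential path token pointing to $z$.
\end{lemma}
\begin{proof}
Suppose otherwise. Then $f(z)\in Z$, and erasing this label from $z$ makes it available at $50\Delta$ or more vertices of $K$. Adding $z$ to $K$ and $f(z)$ to $C$ gives a core, contrary to the maximality of $|K|$.
\end{proof}

Let $M=\sum_{w\in K}g(w)$ be the number of edges leaving $K$. Such an edge $uz$, with $u\in K$, is the last edge of a path of length 1 or 2 from $u$ and from each neighbor of $u$ in $K$. We say that $uz$ \textit{generates} these $\Delta+1-g(u)$ spare path tokens. Distinct edges generate distinct tokens. We call $uz$ \textit{typical} if $z$ is rigid and $f(z)\in Z$, and we let $M_0$ be the number of edges leaving $K$ that are not typical.

\begin{lemma}\label{bounds}
(a) $|B|\le4.4M/D+2.2$.

(b) Each $w\in K$ has $\rho(w)\le25$ and $g(w)\le517$, and each rigid vertex $z$ has $j(z)\le4$.

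(c) $M_0\le(8.8M+4.4D)/\Delta$.
\end{lemma}
\begin{proof}
(a) By \eqref{red}, the vertices of $K$ have at most $4M+2D$ redundant tokens in total. By Lemma~\ref{big}, at least $D-80\Delta\ge0.92D$ of them point to each big vertex.

(b) Lemma~\ref{local}(b) gives $\rho(w)\le75$, so $g(w)\le226+3b(w)$ by \eqref{basic}. Using $g(w)\le\Delta$ and $\sum_wb(w)\le\Delta|B|$, we get
\[
\sum_{w\in K}g(w)^2\le226M+3D|B|\le240M+7D .
\]
The number of generated tokens is $(\Delta+1)M-\sum_wg(w)^2$, and it is at most $nx\le25\Delta D$. Thus $M\le(25\Delta+7)D/(\Delta-239)\le33D$. Now (a) gives $|B|\le147$, so $g(w)\le667$ for all $w\in K$.

Each neighbor $u\in K$ of a vertex $z\notin K$ contributes $\Delta+3-g(u)$ to $s(z)$. Since $6(\Delta-664)>2\Delta+10$, each rigid vertex has $j(z)\le5$. Lemma~\ref{local}(b) now gives $\rho(w)\le25\Delta/(\Delta-4)<26$. So $g(w)\le3\cdot25+3\cdot147+1=517$. Finally, since $5(\Delta-514)>2\Delta+10$, each rigid vertex has $j(z)\le4$.

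(c) By (b), each edge leaving $K$ generates at least $0.48\Delta$ tokens. If the edge is not typical, then each of these tokens is redundant or points to a big vertex. A vertex of $K$ has at most one essential path token pointing to a given vertex. So Lemma~\ref{big} and (a) give
\[
0.48\Delta M_0\le4M+2D+50\Delta|B|\le4.22M+2.11D .\qedhere
\]
\end{proof}

\begin{lemma}\label{norigid}
No vertex of $K$ has a rigid neighbor.
\end{lemma}
\begin{proof}
Let $r=\max_{w\in K}\rho(w)$, and suppose that $r\ge1$. By Lemma~\ref{bounds}(b), we have $r\le25$.

If a token of $w\in K$ shows a label, then it is a generated token, an extra token pointing outside $K$, or the token of a path of length 2 whose middle vertex is outside $K$. Over all $w\in K$, there are at most $\Delta M$, $2M$, and $(\Delta-1)M$ tokens of these three kinds. Every label of $Z$ is shown at every vertex of $K$, so
\begin{equation}\label{cover}
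n|Z|\le(2\Delta+1)M .
\end{equation}
Since $n\ge0.975D$, this gives $M/|Z|\ge487$. By Lemmas~\ref{local}(b) and~\ref{bounds}(b), we have $|Z|=x-1\ge r(\Delta-4)$. So \eqref{cover} also gives $D\le2.07M/r$, and Lemma~\ref{bounds}(c) becomes
\begin{equation}\label{atyp}
M_0\le(8.8+9.2/r)M/\Delta\le0.018M .
\end{equation}
Since $\sum_w(g(w)-\rho(w))\le M_0$, it follows that
\begin{equation}\label{squares}
\sum_{w\in K}g(w)^2\le25M+517M_0\le35M .
\end{equation}

For $c\in Z$, let $P_c$ be the set of vertices of $K$ that have a rigid neighbor labeled $c$. The labeled neighbors of a vertex have distinct labels, so $\sum_c|P_c|=M-M_0$. Let $\tau$ be the number of ordered triples $(c,u,u')$ such that $u$ and $u'$ are distinct vertices of $P_c$. By the Cauchy--Schwarz inequality,
\[
\tau\ \ge\ \frac{(M-M_0)^2}{|Z|}-M\ \ge\ (0.964\cdot487-1)M\ >\ 468M .
\]
We now bound $\tau$ from above. Since $u$ and $u'$ are close, each triple is of at least one of the following two types.

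\textit{Type 1:} Both $u$ and $u'$ lie in the closed neighborhood of some $w\in K$. Each vertex of $P_c$ in this closed neighborhood gives a different path token of $w$ showing $c$. By \eqref{red}, the number of triples arising from $w$ is at most
\[
\sum_{c\in Z}t_c(w)(t_c(w)-1)\le(2g(w)+2)(2g(w)+1) .
\]
By \eqref{squares}, the number of triples of Type 1 is at most $140M+6M+2D\le151M$.

\textit{Type 2:} The vertices $u$ and $u'$ have a common neighbor $z\notin K$. The number of such ordered pairs is at most $\sum_zj(z)(j(z)-1)$. Rigid vertices contribute at most $3M$ to this sum, and all other vertices contribute at most $\Delta M_0$. Each pair lies in at most $r$ of the sets $P_c$. By \eqref{atyp}, the number of triples of Type 2 is at most $(11.8r+9.2)M\le305M$.

Thus $\tau\le456M$. Since $M>0$, this is a contradiction.
\end{proof}

\begin{againone}
If $G$ has maximum degree $\Delta\ge1000$, then $\lambda(G)\le\Delta^2-2$.
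\end{againone}
\begin{proof}
By Lemma~\ref{norigid}, we have $M=M_0$. So Lemma~\ref{bounds} gives $M\le5\Delta$ and $|B|\le2$. By Lemma~\ref{big}, and since $n>105\Delta$, some $w\in K$ has $g(w)=0$ and has no essential token pointing to a big vertex. Each spare token of $w$ points either into $K$ or to a neighbor of a vertex of $K$, so none points to a rigid vertex. Hence all $x$ spare tokens of $w$ are redundant. Now \eqref{red} gives $x\le2$. By \eqref{basic}, we get $x=2$, $n=D-1$, and $Z=\{c\}$ for some label $c$.

Let $A$ be the set of vertices pointed to by the tokens of $w$ that show $c$. Then $|A|\le2$, and each vertex of $A$ is big or loose and has label $c$. In particular, if $|A|=2$, then its two vertices are far. Since $\omega(G^2)\le D-1=n$, each big vertex $z\in A$ is far from some vertex $w_z\in K$, and clearly $w_z\ne w$.

Erase the labels on $A$, and give $w$ the label $c$. For each big $z\in A$, give $z$ and $w_z$ a common available label. If two big vertices have the same $w_z$, then give all three vertices a common available label. This is possible because at most $33\Delta$ labels are unavailable at each of these vertices, and $99\Delta<q$. Finally, relabel the loose vertices of $A$ as in the proof of Lemma~\ref{save}(b).

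We have changed at most 5 vertices, and each label of $C$ used on them appears on a changed vertex of $K-w$. This contradicts Lemma~\ref{finish}, so no counterexample exists.
\end{proof}

\section{Future Work}

We have not optimized the constants 250 and 1000. However, Lemma~\ref{count} says nothing unless $\Delta^2$ is well above $15\Delta$, so small degrees will need a different argument. The first case is the most natural target.

\begin{question}
Does every subcubic graph $G$ satisfy $\lambda(G)\le9$?
\end{question}

The results of Cranston and Kim and of Cranston and Rabern hold for list coloring. In contrast, our proof of Lemma~\ref{norigid} needs all vertices of $K$ to have the same set $Z$ of labels outside $C$.

\begin{question}
If $\Delta$ is large and each vertex of $G$ has a list of $\Delta^2+1$ integers, must $G$ have an $L(2,1)$-labeling from these lists?
\end{question}

\end{document}
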